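\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bfield}{\beta_{\mathrm{field}}}
\newcommand{\Dspan}{D_{\mathrm{span}}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\title[From list recovery to unique recovery]{From List Recovery to Unique Recovery: Low-Degree Invariants of Compact Groups and the Bispectrum on Finite Homogeneous Spaces}
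\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The sample complexity of recovering a signal from noisy random group translates is governed by the degree at which invariant polynomials determine a generic orbit. The degree $\gamma$ at which they determine it up to a finite list can be found by linear algebra. Uniqueness is harder, and has mostly been established one model at a time.

We prove that for every orthogonal representation of every compact group $G$, from degree $2\gamma-2$ onwards the list is a single orbit of a finite group of isometries of the quotient by $G^0$. For finite $G$ these isometries are linear maps. The bound is sharp for every $\gamma\ge3$. For finite groups we also give two rank conditions under which the conclusion holds with no increase in degree.

As an application, cubic invariants determine a generic signal under every transitive permutation group of degree $n$ in which two random points have, on average, a stabilizer of order $1+O(\log^{-4}n)$, with a small enough constant. This gives sample complexity $\omega(\sigma^6)$ for groups of order up to a constant times $n^2/\log^4n$, which is optimal up to the logarithm.
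\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a compact group of orthogonal transformations of a Euclidean space $V$. In the orbit recovery, or multi-reference alignment (MRA), model one observes $N$ independent copies of
\begin{equation}\label{eq.model}
y=g\cdot x+\xi,
\end{equation}
where
\begin{itemize}
\item $x\in V$ is the unknown signal, whose orbit is to be estimated;
\item $g\in G$ is Haar distributed and is not observed;
\item $\xi\sim N(0,\sigma^2I)$ is independent noise.
\end{itemize}

For large $\sigma$ this is a question in invariant theory. If the invariants of degree at most $d$ determine the orbit of $x$, then $N=\omega(\sigma^{2d})$ samples suffice. If two orbits agree on all invariants of degree less than $d$, then $\Omega(\sigma^{2d})$ samples are needed to tell them apart \cite[Theorems 2.15 and 2.16]{BBK}. One therefore wants to know the least degree $\beta$ that determines a generic orbit.

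The least degree $\gamma$ that determines a generic orbit \emph{up to a finite list} is much more accessible. It can be read off from the rank of a Jacobian matrix at a random point \cite{BBK}, and it has been computed for models of cryo-EM \cite{FLSWX}. Bandeira, Blum-Smith, Kileel, Niles-Weed, Perry and Wein \cite{BBK} ask for a comparable test for unique recovery, and for control of the list when recovery is not unique.

So far uniqueness has mostly been proved by arguments specific to the model. Degree three is known to suffice for cyclic shifts \cite{BBMZS}, for the regular representation of a finite group \cite{EK2}, and for certain models with rotations in space \cite{BEKK,BBEKKS}. Edidin and Katz \cite{EK1} treated the dihedral group acting on $n$ points, and proposed the study of further non-abelian groups. Algorithms for the dihedral case are given in \cite{WW}. For general finite groups, Blum-Smith and Derksen \cite{BD} proved $\beta\le2\Dspan+1$, where $\Dspan$ is the least degree in which polynomials span $\R(V)$ over $\R(V)^G$. This estimate is one-sided: the group of all sign changes of $\R^n$ has $\beta=2$ and $\Dspan=n$.

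We show that list recovery and unique recovery are tied together for every representation. There is one obvious obstruction to uniqueness, namely that the invariants of low degree may have more symmetries than $G$. Let $\kappa$ be the degree at which the extra symmetries disappear. Theorem~\ref{thm.main} says that from degree $2\gamma-2$ onwards there is no other obstruction, so that
\[
\max(\gamma,\kappa)\le\beta\le\max(2\gamma-2,\kappa).
\]
For finite groups, Theorem~\ref{thm.tests} removes the factor of two under conditions that can again be checked by computing ranks.

We then apply these conditions to permutation groups. Write $\chi(g)$ for the number of fixed points of $g$. Theorem~\ref{thm.cubic} has the following consequence.

\begin{corollary}\label{cor.sample}
There is an absolute constant $c>0$ with the following property. Let $G$ be a transitive permutation group on $n\ge3$ points such that
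\begin{equation}\label{eq.hyp}
\frac1n+\sum_{g\ne1}\Big(\frac{\chi(g)}n\Big)^2\le\frac{c}{\log^4n}.
\end{equation}
In the model \eqref{eq.model} on $\R^n$, the orbit of a generic signal can be estimated consistently if $N/\sigma^6\to\infty$. It cannot be distinguished from a certain other orbit if $N/\sigma^6\to0$.
\end{corollary}

\begin{remark}
Let $H$ be the stabilizer of a point. The sum in \eqref{eq.hyp} equals $\sum_{u\in H\setminus\{1\}}\chi(u)/n$. It is $0$ for regular actions and at most $2/n$ for dihedral groups. It is $(|H|-1)/n$ for Frobenius groups. It is $O(1/m)$ for the periodic grid $(\Z/m)^k$ under translations and a fixed finite subgroup of $GL_k(\Z)$. For any non-regular transitive action we have $|G|>n+1$, so $\Dspan\ge2$ and \cite{BD} gives at best $\sigma^{10}$.
\end{remark}

\section{Statement of results}

\subsection{Invariant tensors}
Throughout, $G\subset O(V)$ is a non-trivial closed subgroup with identity component $G^0$, and $n=\dim V$. The entries of the tensors $\int_G(g\cdot x)^{\otimes e}\,dg$ with $e\le d$ span the space $U_d$ of invariant polynomials of degree at most $d$. Let $K_d\subset\R(V)$ be the field generated by $U_d$. We write $x\sim_dy$ if $f(x)=f(y)$ for all $f\in U_d$. A statement holds for \emph{generic} $x$ if it holds on a non-empty Zariski open set.

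\begin{definition}
We define four degrees.
\begin{enumerate}
\item $\gamma$ is the least $d$ such that $U_d$ contains a transcendence basis of $\Frac\R[V]^G$.
\item $\beta$ is the least $d$ such that, for generic $x$, every $y\sim_dx$ lies in $Gx$.
\item $\bfield$ is the least $d$ such that $K_d=\Frac\R[V]^G$.
\item For $d\ge2$ let $\Gamma_d$ be the group of isometries of the metric space $V/G^0$ that preserve every function in $U_d$. Then $\kappa$ is the least $d\ge2$ such that every element of $\Gamma_d$ is induced by an element of $G$.
\end{enumerate}
\end{definition}

The first three degrees are standard and satisfy $2\le\gamma\le\beta\le\bfield$; see \cite{BBK,BGHR}. For finite $G$, the invariants of degree $\bfield$ also separate generic complex orbits, and $\Gamma_d$ is simply the group of orthogonal maps fixing each element of $U_d$.

\subsection{Arbitrary representations}

\begin{theorem}\label{thm.main}
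Let $G$ be compact and $d\ge2\gamma-2$. Then $\Gamma_d$ is finite. For generic $x$, we have $y\sim_dx$ if and only if the images of $x$ and $y$ in $V/G^0$ lie in the same $\Gamma_d$-orbit. If $G$ is finite, then $K_d=\R(V)^{\Gamma_d}$. In all cases,
\[
\max(\gamma,\kappa)\le\beta\le\bfield\le\max(2\gamma-2,\kappa).
\]
\end{theorem}

For each $\gamma\ge3$ there is a representation of a dihedral group with $\kappa=\gamma$ and $\beta=2\gamma-2$ (Example~\ref{ex.sharp}). When $\dim G>0$, isometries of $V/G^0$ cannot be replaced by linear maps of $V$ (Example~\ref{ex.hopf}).

\begin{theorem}\label{thm.tests}
Let $G$ be finite and $d\ge2$. Either of the following conditions implies that $\Gamma_d$ is finite and $K_d=\R(V)^{\Gamma_d}$.
\begin{enumerate}
\item[(a)] At some point of $V_\C$, the Hessians of the homogeneous invariants of degree $d$ span the space of all symmetric matrices.
\item[(b)] There is a decomposition $V_\C=W_1\oplus\dots\oplus W_k$ into subrepresentations, with $k\ge2$, such that for every $i$ the gradients of the elements of $U_d$ span $V_\C^*$ at some point of $\bigoplus_{l\ne i}W_l$.
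\end{enumerate}
\end{theorem}

In particular, a second channel makes list recovery unique up to symmetry.

\begin{corollary}\label{cor.channels}
If $G$ is finite and $m\ge2$, then $\bfield(V^{\oplus m})\le\max(\gamma(V),\kappa(V))$.
\end{corollary}

\subsection{Finite homogeneous spaces}
Let $G$ be a transitive group of permutations of a set $\Omega$ of size $n\ge3$, and let $V=\R^\Omega$.

\begin{theorem}\label{thm.cubic}
There is an absolute constant $c>0$ such that \eqref{eq.hyp} implies $\beta=\bfield=3$.
\end{theorem}

The right side of \eqref{eq.hyp} cannot be replaced by $1/5$ (Example~\ref{ex.frob}). There is a companion statement in higher degrees.

\begin{theorem}\label{thm.higher}
For each $b\ge3$ there is $c_b>0$ such that $\bfield\le b+2$ whenever
\begin{equation}\label{eq.hypb}
\frac1n+\frac1{n^b}\Big(|G|+\sum_{g\ne1}\sum_{m=1}^b\chi(g^m)^{b/m}\Big)\le\frac{c_b}{\log^{2b}n}.
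\end{equation}
\end{theorem}

For every $b\ge3$ there are groups satisfying \eqref{eq.hypb} with $\beta\ge b$ (Example~\ref{ex.poly}).

\subsection{Outline of the proofs}
Suppose that $G$ is finite and that the list is finite. A spurious solution is then an algebraic function $y(x)$ of the true signal, and we prove that this function is linear. For Theorem~\ref{thm.main} the reason is that inner products of gradients of invariants are again invariants, of degree at most $2\gamma-2$. Preserving them forces $y(x)$ to be a local isometry. Section~\ref{sec.finite} gives this argument and the proof of Theorem~\ref{thm.tests}.

Section~\ref{sec.compact} treats groups of positive dimension, using the theory of Laplacian algebras of Mendes and Radeschi \cite{MR1,MR2}. In Section~\ref{sec.homog} we verify the conditions of Theorem~\ref{thm.tests} at a Gaussian random point, and we determine $\Gamma_d$ by a combinatorial argument.

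\begin{remark}
The link between closure under the Laplacian and invariance under a finite group is due to Mendes and Radeschi \cite[Theorem B]{MR1}. What we add is that the \emph{field} generated by the invariants of low degree closes up after a single step, even when the algebra they generate does not. The Gram matrix of gradients of invariants is classical \cite{PS}. Condition (b) is analogous to Tanigawa's theorem that vertex-redundant rigidity of a graph implies global rigidity \cite{Tan}. Sums of powers of fixed point ratios are the basis of the method of Liebeck and Shalev for base sizes \cite{LS}. Lemma~\ref{lem.closure} is a version, for unordered sets, of Wielandt's theorem that a group with a base of size $b$ is $(b+1)$-closed \cite{Wie}.
\end{remark}

\section{Proof of Theorems~\ref{thm.main} and~\ref{thm.tests} for finite groups}\label{sec.finite}

\subsection{Conjugates}
Let $G$ be finite and $d\ge2$, and let $x=(x_1,\dots,x_n)$ be orthonormal coordinates. Put $F=\C(x)$ and $K=\C(U_d)$, and suppose that $F/K$ is a finite extension. A \emph{conjugate} is a vector $y=(\tau x_1,\dots,\tau x_n)$, where $\tau$ is an embedding of $F$ in its algebraic closure $\overline F$ that fixes $K$. Thus $f(y)=f(x)$ for all $f\in U_d$, and no non-zero polynomial vanishes at $y$.

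The derivations $\partial_a=\partial/\partial x_a$ extend uniquely to $\overline F$. They still commute, and their common kernel is $\C$. Let $M=(\partial_ay_i)_{i,a}$ be the Jacobian matrix of $y$. We write $u\cdot v=\sum u_iv_i$. Since $d\ge2$, we have $y\cdot y=x\cdot x$.

\begin{lemma}\label{lem.linear}
\begin{enumerate}
\item If $MM^T=I$, then $y=Rx$ for a constant matrix $R$.
\item If every conjugate has the form $Rx$ with $R$ constant, then $\Gamma_d$ is finite and $K_d=\R(V)^{\Gamma_d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\partial_by\cdot\partial_cy=\delta_{bc}$. Hence $t_{abc}=\partial_a\partial_by\cdot\partial_cy$ is antisymmetric in $b,c$. It is also symmetric in $a,b$, so it vanishes. As $M$ is invertible, all second derivatives of $y$ vanish. Thus $y=Mx+u$ with $M$ and $u$ constant, and $y\cdot y=x\cdot x$ forces $u=0$.

(2) Every $K$-embedding maps $F$ to itself, so $F/K$ is Galois. Its Galois group is the group $\Gamma$ of all $R\in GL(V_\C)$ fixing each element of $U_d$. So $\Gamma$ is finite, its elements satisfy $R^TR=I$, and it is stable under complex conjugation. For $R\in\Gamma$, the matrix $\overline R^{\,-1}R=R^*R$ lies in $\Gamma$. It is positive definite and has finite order, so it equals $I$. Therefore $R$ is real, and $\Gamma=\Gamma_d$. Taking real points in $K=F^{\Gamma_d}$ gives the claim.
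\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main} for finite $G$]
Choose algebraically independent $f_1,\dots,f_n\in U_\gamma$, and let $J$ be the matrix whose rows are their gradients. Let $y$ be a conjugate. Differentiating $f_i(y)=f_i(x)$ gives $J(y)M=J(x)$. The entries of $JJ^T$ are invariants of degree at most $2\gamma-2\le d$. Hence
\[
J(y)J(y)^T=J(x)J(x)^T=J(y)MM^TJ(y)^T.
\]
Since $\det J(y)\ne0$, we get $MM^T=I$. Lemma~\ref{lem.linear} shows that $\Gamma_d$ is finite and $K_d=\R(V)^{\Gamma_d}$.

Write each of finitely many generators of $\R[V]^{\Gamma_d}$ as a ratio of polynomials in the elements of $U_d$. If none of the denominators vanishes at $x$, then $y\sim_dx$ implies $y\in\Gamma_dx$. The converse is clear.

If moreover $d\ge\kappa$, then $\Gamma_d=G$, so $\bfield\le d$. The inequality $\kappa\le\beta$ is proved for all compact groups in Section~\ref{sec.compact}.
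\end{proof}

\subsection{The two rank conditions}

\begin{proof}[Proof of Theorem~\ref{thm.tests}(a)]
The Hessians span at a generic point. For $h$ homogeneous of degree $d$, Euler's formula gives $(d-1)\nabla h(x)=\nabla^2h(x)\,x$. So the gradients also span at a generic point, and $F/K$ is finite. For any conjugate $y$, both the Hessians and the gradients span at $y$.

Apply $\sum x_a\partial_a$ to the identity $h(y)=h(x)$. This gives $\nabla h(y)\cdot Mx=d\,h(y)=\nabla h(y)\cdot y$, and therefore $Mx=y$. Differentiating $y\cdot y=x\cdot x$ gives $M^Ty=x$. Hence $MM^Ty=y$.

Now apply the Laplacian $\Delta$ to $h(y)=h(x)$. Since $\Delta h\in U_d$, we have $(\Delta h)(x)=(\Delta h)(y)$, so
\[
\tr\big(\nabla^2h(y)MM^T\big)+\nabla h(y)\cdot\Delta y=\tr\nabla^2h(y).
\]
Put $w=\Delta y/(2d-2)$. By Euler's formula, this says that $MM^T+wy^T+yw^T-I$ is orthogonal to every $\nabla^2h(y)$. That symmetric matrix is therefore zero. Applying it to $y$ gives $(y\cdot y)w+(w\cdot y)y=0$. Taking the product with $y$ gives $w\cdot y=0$, and then $w=0$. So $MM^T=I$, and Lemma~\ref{lem.linear} applies.
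\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.tests}(b)]
Again $F/K$ is finite. Fix $i$ and write $x=(x',x^i)$, with $x^i\in W_i$ and $x'\in\bigoplus_{l\ne i}W_l$. The space $U_d\otimes\C$ is graded by the degree in $x^i$. At a point $(x',0)$, the elements of degree $0$ have gradients in the $x'$ directions only. Those of degree $1$ have gradients in the $x^i$ directions only, and the others have gradient zero. So the hypothesis says two things:
\begin{enumerate}
\item[(i)] the elements of degree $0$ include a transcendence basis of $\C(x')$;
\item[(ii)] there is a square matrix $\Phi(x')$ of polynomials, with $\det\Phi\ne0$, such that the entries of $\Phi(x')x^i$ lie in $U_d\otimes\C$.
\end{enumerate}

Let $y=(y',y^i)$ be a conjugate. By (i), the coordinates of $y'$ are algebraic over $\C(x')$, so $\partial y'/\partial x^i=0$. As this holds for every $i$, we have
\begin{equation}\label{eq.separate}
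\partial y^i/\partial x^l=0\qquad(l\ne i).
\end{equation}
By (ii), $y^i=R_ix^i$ with $R_i=\Phi(y')^{-1}\Phi(x')$. The entries of $R_i$ are algebraic over $\C(x')$. Hence $\partial R_i/\partial x^i=0$ and $R_i=\partial y^i/\partial x^i$. Differentiating \eqref{eq.separate} with respect to $x^i$ shows that $\partial R_i/\partial x^l=0$ for $l\ne i$ as well. So every $R_i$ is constant, and Lemma~\ref{lem.linear}(2) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.channels}]
Let $d=\max(\gamma(V),\kappa(V))$. For $f\in U_d$ and $l\ne i$, the polynomials $f(x^i)$ and $\nabla f(x^i)\cdot x^l$ are invariants of $V^{\oplus m}$ of degree at most $d$. Their gradients span at a point where $x^i$ is generic and the other components vanish. So condition (b) holds.

An orthogonal map preserving all the forms $x^i\cdot x^l$ commutes with the symmetric $m\times m$ matrices, and hence with all $m\times m$ matrices. It therefore has the form $R\oplus\dots\oplus R$. If it also preserves every $f(x^1)$, then $R\in\Gamma_d(V)=G$.
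\end{proof}

\begin{example}\label{ex.sharp}
Let $q\ge2$, and let $\zeta$ be a primitive root of unity of order $q^2+1$. The dihedral group $G$ of order $2(q^2+1)$ acts on $\C^2=\R^4$ by $r(z,w)=(\zeta z,\zeta^qw)$ and by complex conjugation. Its invariants are spanned by the products of powers of $|z|^2$ and $|w|^2$ with $\mathrm{Re}(z^aw^{a'})$. Here a negative exponent denotes a power of the conjugate, and $(a,a')$ lies in the lattice with basis $(q,-1)$, $(1,q)$.

Up to a quarter turn, a non-zero lattice vector is $s(q,-1)+t(1,q)$ with $s\ge1$ and $t\ge0$. Its $\ell^1$-norm is $s(q+1)$ if $t=0$, and at least $s(q-1)+t(q+1)\ge2q$ otherwise. So $\gamma=q+1$, and $U_{2q-1}$ lies in the algebra generated by
\[
|z|^2,\quad|w|^2,\quad\mathrm{Re}(z^q\overline w),\quad\mathrm{Re}(zw^q).
\]
Let $\theta,\theta'$ be the arguments of $z,w$, and put $\alpha=q\theta-\theta'$ and $\alpha'=\theta+q\theta'$. A generic orbit is described by $|z|$, $|w|$ and $\pm(\alpha,\alpha')$. The four generators do not distinguish $(\alpha,\alpha')$ from $(\alpha,-\alpha')$. Hence $\beta\ge2q=2\gamma-2$.

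An element of $\Gamma_\gamma$ preserves $|z|$ and $|w|$, so it acts by $(\theta,\theta')\mapsto(\pm\theta+c,\pm\theta'+c')$. Preserving $\cos\alpha$ forces the two signs to agree. A translation preserving both $\cos\alpha$ and $\cos\alpha'$ is a power of $r$. So $\Gamma_\gamma=G$, while $\Gamma_{\gamma-1}$ is infinite. Thus $\kappa=\gamma$ and $\beta=2\gamma-2$.

For $q=2$ this is the standard representation of $D_5$ without its trivial summand. In particular, $n=5$ is an exception to the dihedral theorem of \cite{EK1}.
\end{example}

\section{Proof of Theorem~\ref{thm.main} for compact groups}\label{sec.compact}

\begin{lemma}\label{lem.isom}
Let $\Gamma$ be a finite group of isometries of $X=V/G^0$. If an isometry $\varphi$ satisfies $\varphi(p)\in\Gamma p$ for a dense set of $p\in X$, then $\varphi\in\Gamma$.
\end{lemma}

\begin{proof}
The finitely many closed sets $\{\varphi=g\}$, $g\in\Gamma$, cover $X$. So some $g^{-1}\varphi$ fixes a non-empty open set pointwise. The space $X$ has non-negative curvature in the sense of Alexandrov, so its shortest paths do not branch. Join a point of the open set to an arbitrary point by a shortest path. This path and its image share an initial segment, so they coincide.
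\end{proof}

Apply the lemma with $\Gamma$ the image of $G$ and $\varphi\in\Gamma_\beta$. This proves $\kappa\le\beta$.

It remains to treat $\dim G>0$. A subalgebra $\mathcal A\subset\R[V]$ is called \emph{Laplacian} if it contains $|x|^2$ and $\Delta\mathcal A\subset\mathcal A$. We use the following results of Mendes and Radeschi. A manifold submetry is a map onto a metric space whose fibers are equidistant smooth submanifolds.

\begin{theorem}[{\cite{MR2}; \cite[Theorems A and D]{MR1}}]\label{thm.MR}
Let $\mathcal A$ be a Laplacian algebra.
\begin{enumerate}
\item $\mathcal A$ contains every homogeneous polynomial that is constant on the level sets of $\mathcal A$ in the unit sphere $S(V)$.
\item These level sets are the fibers of a manifold submetry. It factors as $S(V)\to X_c\to X_c/\Gamma$, where the first map is a manifold submetry with connected fibers and $\Gamma$ is a finite group of isometries of $X_c$.
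\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem.laplace}
If $d\ge2\gamma-2$, then $\mathcal A=K_d\cap\R[V]$ is a graded Laplacian algebra.
\end{lemma}

\begin{proof}
The field $K_d$ is stable under dilations and contains $|x|^2$. Let $f_1,\dots,f_m\in U_\gamma$ be a transcendence basis of $\Frac\R[V]^G$. Both $\Delta f_i$ and $\nabla f_i\cdot\nabla f_l$ lie in $U_d$.

Every $h\in K_d$ is algebraic over $\R(f_1,\dots,f_m)$. Differentiating its minimal equation gives $\nabla h=\sum h_i\nabla f_i$ with $h_i\in K_d$. It follows that $\nabla h\cdot\nabla h'\in K_d$ for all $h,h'\in K_d$. Hence
\[
\Delta h=\sum_i\big(h_i\,\Delta f_i+\nabla h_i\cdot\nabla f_i\big)\in K_d.\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm.main}]
Apply Theorem~\ref{thm.MR} to $\mathcal A=K_d\cap\R[V]$, which is contained in $\R[V]^G$. The fibers of $S(V)\to X_c$ are the connected components of the level sets of $\mathcal A$.

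For $x$ in a dense subset of the sphere, the orbit $G^0x$ has codimension $m$ in $V$ and the gradients $\nabla f_i(x)$ are independent. For such $x$, the orbit $G^0x$ is open and closed in its level set, so it is a fiber of $S(V)\to X_c$. These fibers and the $G^0$-orbits are both equidistant families, so both vary continuously in the Hausdorff metric. The two families therefore coincide everywhere, and $X_c=S(V)/G^0$. Extend $\Gamma$ to the cone $V/G^0$. Since $\mathcal A$ is graded, its level sets in $V$ are the preimages of the $\Gamma$-orbits. In particular $\Gamma\subset\Gamma_d$.

By the Hilbert basis theorem, applied to the ideal generated by all $a(x)-a(y)$ with $a\in\mathcal A$, finitely many elements of $\mathcal A$ have the same level sets as $\mathcal A$. Write them as ratios of polynomials in the elements of $U_d$. If no denominator vanishes at $x$, then $y\sim_dx$ holds exactly when the images of $x$ and $y$ lie in one $\Gamma$-orbit. Lemma~\ref{lem.isom} now gives $\Gamma_d=\Gamma$.

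Finally suppose that $d\ge\kappa$ as well. Then the level sets of $\mathcal A$ are the $G$-orbits, and Theorem~\ref{thm.MR}(1) gives $\mathcal A=\R[V]^G$. Hence $\bfield\le d$.
\end{proof}

\begin{example}\label{ex.hopf}
Let $Sp(1)$ act by scalars on $V=\mathbb H^2$. Its invariants are generated by $|x|^2$ and the components $h_i(x)=P_ix\cdot x$ of the Hopf map. Here $P_1,\dots,P_5$ are anticommuting symmetric orthogonal matrices with $P_1\cdots P_5=\pm I$.

Let $G$ be generated by $Sp(1)$ and the $P_i$. It acts on $(h_1,\dots,h_5)$ by even sign changes. Its invariants are generated by $|x|^2$, the $h_i^2$ and $h_1\cdots h_5$, so $\gamma=4$. The space $V/Sp(1)$ is the cone over a round $4$-sphere, and the reflection $h_1\mapsto-h_1$ belongs to $\Gamma_9$. A linear map inducing it would be orthogonal and would conjugate $P_1\cdots P_5$ to its negative. This is impossible.
\end{example}

\section{Proof of Theorems~\ref{thm.cubic} and~\ref{thm.higher}}\label{sec.homog}

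For Theorem~\ref{thm.cubic}, put $b=2$ and let $\epsilon$ be the left side of \eqref{eq.hyp}. For Theorem~\ref{thm.higher}, let $\epsilon$ be the left side of \eqref{eq.hypb}. In both cases
\[
\epsilon\ge1/n,\qquad|G|\le\epsilon n^b,\qquad\sum_{g\ne1}\chi(g)^b\le\epsilon n^b.
\]
For $b=2$ the middle inequality follows from $\sum_{g\ne1}\chi(g)^2\ge\sum_{g\ne1}\chi(g)=|G|-n$. We may assume that $\epsilon\log^{2b}n$ is as small as we like in terms of $b$. Implied constants depend only on $b$.

\subsection{Counting fixed points}
Put $Z_w=\sum_{g\in G}\chi(g)^w$, with $Z_0=|G|$. Since $\chi$ takes non-negative integer values,
\begin{equation}\label{eq.Z}
Z_b\le2n^b,\qquad Z_w\le2\epsilon n^b\quad(0\le w<b).
\end{equation}

\begin{lemma}\label{lem.count}
Let $k_1,\dots,k_s\in G$, and let $m_1,\dots,m_s$ be positive integers with sum $w$. Then
\[
\sum_{g\in G}\prod_{i=1}^s\chi(k_ig^{m_i})\le Z_w.
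\]
\end{lemma}

\begin{proof}
The number $\chi(kg^m)$ counts the tuples $(a_1,\dots,a_m)$ that $g$ maps to $(a_2,\dots,a_m,k^{-1}a_1)$. So the left side counts pairs $(g,\mathbf a)$, with $\mathbf a\in\Omega^w$, such that $g\mathbf a$ equals a tuple prescribed by $\mathbf a$. For each $\mathbf a$ the number of such $g$ is at most the order of the stabilizer of $\mathbf a$. These orders sum to $Z_w$.
\end{proof}

\subsection{The symmetries of the invariants}

\begin{lemma}\label{lem.closure}
We have $\Gamma_{b+1}=G$.
\end{lemma}

\begin{proof}
Let $t\in\Gamma_{b+1}$. It preserves $\sum_ax_a^3$, whose maximum on the unit sphere is attained exactly at the basis vectors. So $t$ is a permutation. It also fixes the orbit sums of squarefree monomials. Hence it preserves every $G$-orbit of subsets of size $b$ or $b+1$.

Call $(a_0,\dots,a_b)\in\Omega^{b+1}$ \emph{rigid} if
\begin{itemize}
\item its entries are distinct;
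\item its $b+1$ subsets of size $b$ lie in different $G$-orbits;
\item only the identity of $G$ fixes all of $a_1,\dots,a_b$.
\end{itemize}
A uniformly random tuple fails to be rigid with probability $\delta=O(\epsilon)$. This is clear for the first and third conditions. For the second, fix a bijection $\pi$ between two different $b$-subsets of $\{0,\dots,b\}$. Its graph consists of one path and of cycles whose lengths $m_i$ have sum at most $b-1$. For a given $g$, the equations $ga_i=a_{\pi(i)}$ hold with probability $n^{-b}\prod_i\chi(g^{m_i})$. By Lemma~\ref{lem.count} and \eqref{eq.Z}, the sum over $g$ is at most $2\epsilon$.

On a rigid tuple, $t$ agrees with an element of $G$. Indeed, choose $g\in G$ such that $g^{-1}t$ preserves the set of entries. Then $g^{-1}t$ preserves each of its $b$-subsets, so it fixes each entry. Consequently:
\begin{equation}\label{eq.propagate}
\text{if $(a_0,\dots,a_b)$ is rigid and $t$ fixes $a_1,\dots,a_b$, then $t$ fixes $a_0$.}
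\end{equation}

Choose $B\in\Omega^b$ such that the set $S=\{a:(a,B)\text{ is rigid}\}$ has at least $(1-\delta)n$ elements. After multiplying $t$ by an element of $G$, we may assume that $t$ fixes $B$. By \eqref{eq.propagate} it then fixes $S$ pointwise.

Let $a\in\Omega$ be arbitrary. By transitivity, a random $g\in G$ satisfies $gB\in S^b$ and $g^{-1}a\in S$ with probability at least $1-(b+1)\delta>0$. For such $g$ the tuple $(a,gB)$ is rigid, and \eqref{eq.propagate} gives $ta=a$. So $t=1$.
\end{proof}

\subsection{The Gram matrix at a random point}
Let $j\in\{1,2\}$ and $d=b+j$. Give $\C^\Omega$ its standard Hermitian product. For $x\in\C^\Omega$ and a symmetric tensor $A$ of order $j$, put
\begin{equation}\label{eq.Q}
Q(A)=\sum_{g\in G}\sum_{\pi\in S_d}\big\langle A\otimes x^{\otimes b},\ \pi\,g^{\otimes d}(A\otimes x^{\otimes b})\big\rangle,
\end{equation}
where $\pi$ permutes the tensor factors. Up to a positive constant, $Q(A)$ is the squared norm of the projection of $A\otimes x^{\otimes b}$ onto the invariant symmetric tensors. So if $Q$ is positive definite, then the gradients (for $j=1$) or the Hessians (for $j=2$) of the homogeneous invariants of degree $d$ span at $x$.

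Each term of \eqref{eq.Q} with $g=1$ is a power of $|x|^2$ times the squared norm of a contraction of $A$ with copies of $\overline x$. Keeping only those $\pi$ that preserve the first $j$ factors, we see that
\begin{equation}\label{eq.identity}
\text{the terms with $g=1$ contribute at least }\ j!\,b!\,|x|^{2b}\|A\|^2.
\end{equation}

To estimate the other terms, let $P$ be an orthogonal projection commuting with $G$, and put $\psi(g)=\tr(Pg)$. Take $x=n^{-1/2}Pz$, where $z$ is a standard complex Gaussian vector.

For fixed $\pi$, the summand in \eqref{eq.Q} is a contraction of $d$ copies of the matrix $g$. Of their $d$ left indices, $j$ are paired with $\overline A$ and $b$ with $\overline x$. Of their right indices, $j$ are paired with $A$ and $b$ with $x$. We call the indices paired with $\overline A$ and with $A$ the \emph{row} and \emph{column} indices.

Wick's formula \cite[Chapter 3]{Jan} expands the product of the $2b$ Gaussian factors as a sum over partial matchings of factors $\overline x$ with factors $x$. Each matched pair is replaced by $P/n$, and the unmatched factors form a Wick product. A matching glues the copies of $g$ into cycles and paths. A cycle of length $m$ gives the scalar $\psi(g^m)$. A path of length $m$ gives the matrix $g^m$, up to factors of $P$. Each end of a path is a row index, a column index, or the index of an unmatched Gaussian factor.

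A \emph{diagram} is a choice of $\pi$ and of a matching; there are $O(1)$ diagrams. Given one, let $\ell$ be the total length of its cycles, and let $C(g)$ be the product of their scalars. Its contribution to $Q$, summed over $g\ne1$, is given by a random $n^j\times n^j$ matrix $Y$. This matrix has $q\le2(b-\ell)$ unmatched Gaussian factors.

A \emph{flattening} assigns each unmatched index to the row side or to the column side. A path is then a \emph{row path} if both of its ends are on the row side, and a \emph{column path} if both are on the column side. Otherwise it is \emph{split}. Let $r$ and $r'$ be the total lengths of the row paths and of the column paths. The $j$ column indices lie on $j$ different paths, none of which is a row path, and the symmetric statement holds for the row indices. Hence
\begin{equation}\label{eq.lengths}
\ell+r\le b,\qquad\ell+r'\le b,\qquad\ell+r+r'\le b+j.
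\end{equation}
If the row paths have lengths $m_1,\dots,m_s$, put
\[
\Lambda=n^{-b}\max_{k\in G}\ \sum_{g\ne1}|C(g)|\prod_{i=1}^s\chi(k^{-m_i}g^{m_i}).
\]
Define $\Lambda'$ in the same way from the column paths.

\begin{lemma}\label{lem.chaos}
We have $\E\|Y\|=O\big((\log n)^{b-\ell}\max\sqrt{\Lambda\Lambda'}\big)$, where the maximum is over all flattenings.
\end{lemma}

\begin{proof}
We use the iterated non-commutative Khintchine inequality \cite{HP}, in the form given in \cite[Theorem 2.4]{BLNV}. Let $z^1,\dots,z^q$ be independent standard Gaussian vectors of dimension $n$, and let $B_{i_1\dots i_q}$ be matrices of size at most $n^2$. The inequality states that
\[
\E\Big\|\sum z^1_{i_1}\cdots z^q_{i_q}B_{i_1\dots i_q}\Big\|\le C_q(\log n)^{q/2}\max\|\mathcal B\|.
\]
Here $\mathcal B$ runs over the matrices obtained from the array of entries of the $B$'s by adjoining each $i_s$ to the row index or to the column index. The complex case follows by separating real and imaginary parts.

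The same bound, with a different constant, holds for a Wick product of $q$ coordinates of $z$ or $\overline z$. To see this, write $z=(z^1+\dots+z^q)/\sqrt q$. The Wick product equals $q^{q/2}$ times the conditional expectation, given $z$, of the corresponding product with the $s$-th factor taken from $z^s$. So Jensen's inequality applies.

It remains to bound the flattenings of the coefficient array of $Y$. The factors $P$ commute with $g$ and can be moved to the ends of the paths. There they multiply a flattening by contractions, so we may omit them. A flattening then has the form
\[
n^{-b}\sum_{g\ne1}C(g)\,u_gv_g^T\otimes O_g.
\]
Here $u_g$ is the tensor product of the vectorized matrices $g^{m_i}$ of the row paths, and $v_g$ is the same product for the column paths. The matrix $O_g$ comes from the split paths and is a permutation matrix. By the Cauchy--Schwarz inequality, the norm of the flattening is at most
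\[
n^{-b}\Big\|\sum_{g\ne1}|C(g)|u_gu_g^T\Big\|^{1/2}\Big\|\sum_{g\ne1}|C(g)|v_gv_g^T\Big\|^{1/2}.
\]
The first of these two operator norms is the spectral radius of the non-negative matrix $\big((u_k\cdot u_g)|C(g)|\big)_{k,g\ne1}$. It is therefore at most the largest row sum. Since $u_k\cdot u_g=\prod_i\chi(k^{-m_i}g^{m_i})$, that row sum is at most $n^b\Lambda$. In the same way, the second norm is at most $n^b\Lambda'$.
\end{proof}

\subsection{Cubic invariants}

\begin{proof}[Proof of Theorem~\ref{thm.cubic}]
Write $\C^\Omega$ as an orthogonal sum of irreducible representations. There are at least two summands. Fix one of them, $W$, with character $\chi_W$, and let $P$ be the projection onto $W^\perp$. We take $b=2$ and $j=1$, and show that $Q$ is positive definite at some point of $W^\perp$.

We have $\dim W\le\sqrt{|G|}\le\sqrt\epsilon\,n$. Thus $|x|^2$ has mean at least $1-\sqrt\epsilon$ and variance at most $1/n$. So $|x|^4\ge3/4$ with probability at least $3/4$. Also $\psi=\chi-\chi_W$, so
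\begin{equation}\label{eq.psi}
\sum_{g\ne1}|\psi(g)|^2\le2\epsilon n^2+2|G|\le4\epsilon n^2.
\end{equation}

\noindent\textbf{Case I: $\ell=0$.} By \eqref{eq.lengths}, both $r$ and $r'$ are at most $2$, and one of them is at most $1$. Lemma~\ref{lem.count} and \eqref{eq.Z} give $\Lambda\Lambda'\le4\epsilon$.

\smallskip\noindent\textbf{Case II: $\ell=1$.} Here $C=\psi$ and $r,r'\le1$. The Cauchy--Schwarz inequality, with \eqref{eq.psi} and \eqref{eq.Z}, gives $\Lambda,\Lambda'\le3\sqrt\epsilon$.

\smallskip\noindent\textbf{Case III: $\ell=2$.} Now $Y$ is deterministic, and $\pi$ is one of the two permutations fixing the first factor. If there are two cycles, then $Y=n^{-2}\sum_{g\ne1}\psi(g)^2g$, which has norm at most $4\epsilon$. If there is one cycle, then $Y$ is the matrix
\[
L=n^{-2}\sum_{g\ne1}\big(\chi(g^2)-\chi_W(g^2)\big)g.
\]
This matrix need not be small. We claim, however, that
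\begin{equation}\label{eq.L}
\mathrm{Re}\langle v,Lv\rangle\ge-(\tfrac12+5\epsilon)|v|^2.
\end{equation}

First consider the part involving $\chi_W$. We have $\chi_W(g^2)=\chi_{\Sym^2W}(g)-\chi_{\wedge^2W}(g)$. Hence $\sum_{g\in G}\chi_W(g^2)g$ acts on an irreducible representation $\rho$ by a scalar of modulus at most
\[
\frac{|G|}{\dim\rho}\dim\Hom_G(\rho^*,W\otimes W)=\frac{|G|}{\dim\rho}\dim\Hom_G(W^*,W\otimes\rho)\le|G|.
\]
Removing the term $g=1$ changes the operator by at most $n$ in norm. So this part of $L$ has norm at most $2\epsilon$.

Next, let $G_{a,a'}$ be the pointwise stabilizer of $a$ and $a'$. Then $\sum_{a,a'}(|G_{a,a'}|-1)\le\epsilon n^2$. The sum $\sum_{g^2\ne1}\chi(g^2)$ counts triples $(g,a,a')$ with $ga=a'$, $ga'=a$ and $g^2\ne1$. Any pair that occurs has $G_{a,a'}\ne1$, and it occurs at most $|G_{a,a'}|\le2(|G_{a,a'}|-1)$ times. So the terms $n^{-2}\chi(g^2)g$ with $g^2\ne1$ have total norm at most $2\epsilon$.

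What remains of $L$ is $T/n$, where $T$ is the sum of the involutions in $G$. This matrix is symmetric, and $0\le T_{aa'}\le|G_{a,a'}|$. Write $T=T_0+T_1$, where $T_0$ has entries $\min(T_{aa'},1)$. The entries of $T_1$ lie between $0$ and $|G_{a,a'}|-1$. By transitivity its row sums are equal, hence at most $\epsilon n$, so $\|T_1\|\le\epsilon n$. The matrix $2T_0$ is the all-ones matrix, which is positive semidefinite, plus a matrix with entries $\pm1$, which has norm at most $n$. Thus $T_0\succeq-\frac n2I$. This proves \eqref{eq.L}.

\smallskip
Combining the three cases with \eqref{eq.identity} and Lemma~\ref{lem.chaos}, we obtain
\[
Q(v)\ge\big(2|x|^4-1-10\epsilon-E\big)|v|^2\quad\text{for all }v,
\]
where $E$ is a non-negative random variable with mean $O(\sqrt\epsilon\log^2n)$. If $c$ is small enough, Markov's inequality shows that $Q$ is positive definite with positive probability.

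Since $W$ was arbitrary, condition (b) of Theorem~\ref{thm.tests} holds with $d=3$. By Lemma~\ref{lem.closure}, $K_3=\R(V)^{\Gamma_3}=\R(V)^G$. So $\bfield\le3$.

For the lower bound, consider the linear map that fixes the constant vectors and negates their orthogonal complement. It preserves $U_2$, and for $n\ge3$ it is not a permutation. Hence $\beta\ge\kappa\ge3$.
\end{proof}

This last map sends a generic $x$ to a different orbit with the same first two moments. Corollary~\ref{cor.sample} therefore follows from \cite[Theorems 2.15 and 2.16]{BBK}.

\begin{example}\label{ex.frob}
Let $p\equiv1\pmod k$ be prime, with $k$ fixed. Let $G$ be the group of maps $u\mapsto\lambda u+a$ of $\F_p$, where $\lambda$ lies in the subgroup of index $k$ in $\F_p^*$. The left side of \eqref{eq.hyp} equals $(p-1)/(kp)<1/k$.

At most $3p$ elements of $G$ have order $2$ or $3$, and each of them fixes $O(p)$ monomials of degree at most $3$. Every other $g\ne1$ fixes $O(1)$ such monomials. Burnside's lemma gives $\dim U_3=kp/6+O(1)$. For $k\le5$ and large $p$ this is less than $p$, so $\gamma\ge4$.
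\end{example}

\subsection{Higher degrees}

\begin{proof}[Proof of Theorem~\ref{thm.higher}]
Take $j=2$ and $P=I$, so that $\psi=\chi$. Fix a diagram and a flattening. By Lemma~\ref{lem.count}, $\Lambda\le n^{-b}Z_{\ell+r}$ and $\Lambda'\le n^{-b}Z_{\ell+r'}$. Unless $\ell+r=\ell+r'=b$, the bounds \eqref{eq.Z} and \eqref{eq.lengths} give $\sqrt{\Lambda\Lambda'}\le2\sqrt\epsilon$.

Suppose instead that $\ell+r=\ell+r'=b$. Then $r=r'\le2$ by \eqref{eq.lengths}, so $\ell\ge b-2\ge1$. We claim that every row path and every column path has length one. This is clear if $r\le1$. If $r=2$, then no path is split. The two row indices then lie on two different row paths, each of length one, and likewise for the column indices.

Let $m_1,\dots,m_s$ be the lengths of the cycles. Apply H\"older's inequality with exponents $b/m_i$ and $b/r$, omitting the last if $r=0$. By \eqref{eq.hypb},
\[
\sum_{g\ne1}\prod_i\chi(g^{m_i})\,\chi(k^{-1}g)^r\le(\epsilon n^b)^{\ell/b}Z_b^{\,r/b}\le2\epsilon^{\ell/b}n^b.
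\]
So $\sqrt{\Lambda\Lambda'}\le2\epsilon^{\ell/b}$ in this case. Since $b\ge3$ and $\ell\ge b-2$, we have $b-\ell\le2\ell$. Hence
\[
(\log n)^{b-\ell}\epsilon^{\ell/b}\le(\epsilon\log^{2b}n)^{\ell/b}\le c_b^{1/b}.
\]

By Lemma~\ref{lem.chaos}, the terms of $Q$ with $g\ne1$ have total expected norm $O(c_b^{1/b})$. Also $|x|^2$ has mean $1$ and variance $1/n$. If $c_b$ is small enough, \eqref{eq.identity} shows that $Q$ is positive definite with positive probability. Theorem~\ref{thm.tests}(a) then gives $K_{b+2}=\R(V)^{\Gamma_{b+2}}$, and $\Gamma_{b+2}=G$ by Lemma~\ref{lem.closure}.
\end{proof}

\begin{example}\label{ex.poly}
Let $p$ be a large prime. Let $G$ act on $\F_p^2$ by $(u,v)\mapsto(u+a,v+f(u))$, where $f$ is a polynomial of degree at most $b-2$. For $g\ne1$ and $m\le b$, the element $g^m$ has fixed points only if $a=0$, and then it has at most $bp$ of them. So the left side of \eqref{eq.hypb} is $O(1/p)$.

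By interpolation, the map $(u,v)\mapsto(u,v+f(u))$ with $f$ an \emph{arbitrary} function agrees with an element of $G$ on any $b-1$ points. It therefore lies in $\Gamma_{b-1}$. Thus $b\le\beta\le b+2$.

The full affine group of $\F_p$ satisfies \eqref{eq.hypb} with $b=3$ for large $p$. Together with Example~\ref{ex.frob}, this gives $\beta\in\{4,5\}$. Here $\binom{p+2}2<|G|$, so $\Dspan\ge3$ and the bound of \cite{BD} is at least $7$.
\end{example}

\section{Open questions}

\subsection{Sharper thresholds}
We do not know whether the factor $\log^4n$ in \eqref{eq.hyp} can be removed, or whether $b+2$ can be replaced by $b+1$ in Theorem~\ref{thm.higher}. We have not made the constants explicit. So Theorem~\ref{thm.cubic} recovers the results of \cite{EK1,EK2} on dihedral and regular actions only for large $n$.

\subsection{Algorithms}
Theorem~\ref{thm.tests} reduces generic unique recovery to a rank computation and to finding the linear symmetries of a list of polynomials. For finite groups, Theorem~\ref{thm.main} does the same in degrees $d\ge2\gamma-2$. We do not claim that these symmetries can always be found in polynomial time. Nor do we give an efficient method for inverting the moments in the setting of Theorem~\ref{thm.cubic}.

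\subsection{Projections}
Theorem~\ref{thm.main} uses all invariants up to a given degree. After a tomographic projection only some of them may be observed, and inner products of their gradients need not be among these. It would be useful to have a version of the theorem that allows projections.

\end{document}
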